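\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\begin{document}

\centerline{\LARGE\bf Return words and the entropy ratio}
\medskip
\centerline{\LARGE\bf of infinite sequences}
\vskip .3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}
The word entropy $E_W(f)$ of a function $f$ is the supremum of the entropies of the infinite words having at most $f(n)$ factors of each length $n$. Mauduit and Moreira proved that, under natural conditions, $E_W(f)$ exceeds half the exponential growth rate of $f$, and that one half is the best constant. We give a short, self-contained proof of both statements. For the second, a single decomposition into return words gives one inequality for each gap length, and it only remains to sum these inequalities.

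\section{Notations}

Let $A=\{0,\dots,q-1\}$ with $q\ge2$, and let $\N=\{0,1,2,\dots\}$. The length of a finite word $v$ is written $|v|$. A {\it tail} of an infinite word $w\in A^\N$ is what remains after a finite prefix is deleted. The {\it complexity} $p_w(n)$ is the number of distinct factors of $w$ of length $n$. As $p_w$ is submultiplicative, the {\it entropy}
$$E(w)=\lim_{n\to\infty}\frac1n\log p_w(n)$$
exists. It vanishes when $w$ is ultimately periodic. Passing to a tail changes $p_w$ by a bounded amount, and so preserves $E(w)$.

We shall need the following fact of Morse and Hedlund \cite{MH}.

\begin{lemma}\label{MHlemma}
If $w$ is not ultimately periodic, then $p_w$ is strictly increasing. In particular $p_w(n)\ge n+1$ for all $n\in\N$.
\end{lemma}

Indeed, if $p_w(n+1)=p_w(n)$, then any $n$ consecutive letters determine the next one, and $w$ is ultimately periodic.

For $f:\N\to\R^+$ we put
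$$W(f)=\{w\in A^\N: p_w(n)\le f(n)\text{ for all }n\in\N\},\qquad
E_0(f)=\liminf_{n\to\infty}\frac1n\log f(n).$$

\section{Presentation of the results}

The following notions are due to Mauduit and Moreira \cite{MM17,MM18}.

\begin{definition}
The {\it word entropy} of $f$ is $E_W(f)=\sup_{w\in W(f)}E(w)$. When $E_0(f)>0$, the {\it entropy ratio} of $f$ is $\rho(f)=E_W(f)/E_0(f)$.
\end{definition}

\begin{definition}
The conditions $(\mathcal C^*)$ on $f$ are that, for all $n,n'\in\N$,
$$f(n+1)>f(n)\ge n+1\qquad\text{and}\qquad f(n+n')\le f(n)f(n').$$
\end{definition}

\begin{remark}\label{weak}
These conditions give $f(rn)\le f(n)^r$ for $r\ge1$. Letting $r\to\infty$, we see that they imply
\begin{equation}\label{minor}
f(n)\ge\max\{n+1,e^{nE_0(f)}\}\qquad\text{for all }n\in\N.
\end{equation}
\end{remark}

\begin{remark}
Since $E_W(f)\le\log q$, a lower bound on $\rho(f)$ requires an alphabet that is not too small for $f$. This is implicit in \cite{MM18}, where the proof of Theorem 4.2 uses $\lfloor e^{E_0(f)}\rfloor$ letters. We ask only that $E_0(f)<2\log q$. This holds whenever $q\ge\lfloor e^{E_0(f)}\rfloor$, and it is necessary for $\rho(f)>\frac12$.
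\end{remark}

Our purpose is to give a simpler proof of the main result of \cite{MM18} (Theorem 2.9 there), which answered a question raised in \cite{MM17}.

\begin{theorem}[Mauduit and Moreira]\label{main}
For every $q\ge2$,
$$\inf\{\rho(f): f\text{ satisfies }(\mathcal C^*),\ 0<E_0(f)<2\log q\}=\frac12,$$
and the infimum is not attained.
\end{theorem}

Theorem \ref{main} follows from Remark \ref{weak} and two estimates. In Section \ref{seclower} we deduce $\rho(f)>\frac12$ from (\ref{minor}) (Theorem \ref{lower}). In Section \ref{secupper} we show that $\max\{n+1,e^{n/m}\}$ has entropy ratio at most $\frac12+\frac3{\log m}$ (Theorem \ref{upper}), using three lemmas from Section \ref{secreturn}.

The only earlier proof known to us is that of \cite{MM18}, and we keep several of its ideas: the words with isolated $1$'s for the lower bound, the shape of the test functions, and the plan of counting gaps with a sliding window and then bounding the entropy by a recurrence. In \cite{MM18} the gaps come from an iterated renormalization. One must then reduce to the case where one renormalizing word is short, distinguish the windows by a periodicity argument, and sort the gaps into ranges governed by an auxiliary small parameter.

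None of these steps is needed here. We cut the word once, at the occurrences of a special factor. These occurrences are visible in each window, so the windows are distinct for an immediate reason, whatever the lengths of the pieces. The result is a lower bound for each individual gap (Lemma \ref{count}). In the proof of $\rho(f)>\frac12$, the exact formulas and the maximization in \cite{MM18} give way to a two-sided bound read off from a recurrence (Lemma \ref{sparse}).

Two ingredients are classical, and we include their proofs. Lemma \ref{cut} is the description of a Rauzy graph with two cycles, familiar from sturmian words \cite{AR}, in the language of return words \cite{Dur,Vui}. Lemma \ref{kraft} is Shannon's count of messages formed from symbols of unequal lengths \cite{Sha}.

\section{Return words and gaps in pre-sturmian words}\label{secreturn}

Throughout this section $k\ge2$, and $w$ is an infinite word which is not ultimately periodic and satisfies $p_w(k)\le k+1$. By Lemma \ref{MHlemma}, $p_w(n)=n+1$ for $n\le k$. Such words are called {\it pre-sturmian of order $k$} in \cite{MM18}.

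As $p_w(k)-p_w(k-1)=1$, exactly one factor $u$ of length $k-1$ can be followed by two letters, and every other factor of that length determines the next letter. Cut $w$ immediately after each occurrence of $u$, including overlapping occurrences. We call the words between consecutive cuts {\it pieces}.

\begin{lemma}\label{cut}
There are exactly two different pieces, say $x$ and $y$ with $|x|\le|y|$. They begin with different letters, each appears as a piece infinitely often, and $|x|+|y|>k$.
\end{lemma}

\begin{proof}
By Lemma \ref{MHlemma}, every tail of $w$ contains all the $k+1$ factors of length $k$. In particular both extensions of $u$ occur infinitely often. A piece is determined by its first letter: it is preceded by $u$, and after that letter the last $k-1$ letters read force the next one until they spell $u$ again. This proves everything except the inequality.

Each of the $k+1$ factors of length $k$ has an occurrence whose last letter lies in a piece, so it is a factor of $ux$ or of $uy$. These words have at most $|x|$ and $|y|$ factors of length $k$ respectively.
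\end{proof}

Hence $w$ has a tail whose decomposition into pieces is
$$w'=yx^{j_1}\,yx^{j_2}\,yx^{j_3}\cdots\qquad(j_n\ge0).$$
Let $s_0<s_1<\cdots$ be the distinct values of the exponents $j_n$. We call the words $yx^{s_i}$ {\it blocks}, and their lengths
$$g_i=|y|+s_i|x|$$
{\it gaps}. There may be only finitely many, and indices always refer to gaps that exist. By Lemma \ref{cut},
\begin{equation}\label{gaps}
g_0>\frac k2,\qquad\text{and}\qquad g_i\ge|y|+(s_l+1)|x|>k+s_l|x|\ge k\quad\text{for }0\le l<i.
\end{equation}

\begin{lemma}\label{count}
For all integers $i\ge1$ and $1\le m\le k/2$, we have $p_w(g_i+m)\ge im$.
\end{lemma}

\begin{proof}
Let $c$ be the first letter of $y$. Given $0\le l<i$ and $0\le t<m$, choose consecutive pieces $yx^{s_l}y$ in $w$, and consider the occurrence of $u$ that ends where the first $y$ ends. The preceding occurrence of $u$ starts $|y|$ letters earlier, and $|y|>t$. Let $v$ be the factor of length $g_i+m$ that starts $t$ letters before the chosen occurrence starts.

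Number the positions in $v$ from $0$. The first occurrence of $u$ in $v$ starts at position $t$. Since $x$ does not begin with $c$, the first occurrence of $uc$ starts at position $t+s_l|x|$; it fits inside $v$ because $t+s_l|x|+k<m+g_i$ by (\ref{gaps}). Thus $v$ determines $t$ and $l$, and we have found $im$ different factors.
\end{proof}

\begin{lemma}\label{kraft}
If $\eta>0$ and $\sum_{i\ge0}e^{-\eta g_i}\le1$, then $E(w)\le\eta$.
\end{lemma}

\begin{proof}
Let $N_r$ count the concatenations of blocks of total length $r$. Then $N_0=1$ and $N_r\le\sum_{g_i\le r}N_{r-g_i}$ for $r\ge1$, so $N_r\le e^{\eta r}$ by induction.

Every factor of $w'$ has the form $vzv'$, where $z$ is a concatenation of blocks and $v,v'$ are factors of $yxxx\cdots$ (each of the three may be empty). The word $yxxx\cdots$ has at most $|xy|$ factors of each length. Therefore $p_{w'}(n)\le(n+1)^2|xy|^2e^{\eta n}$, and $E(w)=E(w')\le\eta$.
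\end{proof}

\section{The entropy ratio exceeds $\frac12$}\label{seclower}

For each integer $g\ge1$, define $\beta_g>1$ by $\beta_g^{-1}+\beta_g^{-g}=1$. The sequence $(\beta_g)$ decreases from $\beta_1=2$ to the limit $1$. Consequently $\beta_g^{\,g}=1/(1-\beta_g^{-1})$ increases with $g$.

\begin{lemma}\label{sparse}
For each $g\ge1$ there is $w\in\{0,1\}^\N$ such that $p_w(n)=n+1$ for $n\le g$, and $\beta_g^{\,n}\le p_w(n)\le\beta_g^{\,n+g-1}$ for all $n\in\N$.
\end{lemma}

\begin{proof}
Call a finite binary word {\it sparse} if the positions of any two of its $1$'s differ by at least $g$. Form $w$ by writing all sparse words in succession, each followed by $0^g$. Then $p_w(n)$ is the number $Q(n)$ of sparse words of length $n$, which is $n+1$ for $n\le g$.

Put $Q(n)=1$ for $1-g\le n\le0$. Sorting sparse words by their last letter gives $Q(n)=Q(n-1)+Q(n-g)$ for $n\ge1$. The sequences $\beta_g^{\,n}$ and $\beta_g^{\,n+g-1}$ obey the same recurrence and enclose $Q(n)$ for $1-g\le n\le0$. By induction they do so for all $n\in\N$.
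\end{proof}

\begin{theorem}\label{lower}
If $f$ satisfies {\rm(\ref{minor})} and $0<E_0(f)<2\log q$, then $E_W(f)>\frac12E_0(f)$.
\end{theorem}

\begin{proof}
Put $\theta=e^{E_0(f)}$, so that $1<\theta<q^2$.

If $\theta\ge4$, let $d=\min\{q,\lfloor\theta\rfloor\}$, so that $d\le\theta<d^2$. An infinite word on $d$ letters containing every finite word on those letters has complexity $d^n\le f(n)$ and entropy $\log d>\frac12\log\theta$.

If $\theta<4$, choose $g\ge1$ with $\beta_{g+1}\le\sqrt\theta<\beta_g$ and take $w$ from Lemma \ref{sparse}. Then $E(w)=\log\beta_g>\frac12\log\theta$, and it suffices to check that $w\in W(f)$. For $n\le g$ we have $p_w(n)=n+1\le f(n)$. For $n\ge g+1$ we have $n+g-1\le\frac{2gn}{g+1}$, whence
\[
p_w(n)\le\bigl(\beta_g^{\,g}\bigr)^{\frac{2n}{g+1}}
\le\bigl(\beta_{g+1}^{\,g+1}\bigr)^{\frac{2n}{g+1}}
=\beta_{g+1}^{\,2n}\le\theta^n\le f(n).\qedhere
\]
\end{proof}

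\section{No constant larger than $\frac12$ is possible}\label{secupper}

\begin{theorem}\label{upper}
For every integer $m\ge8$, the function $f(n)=\max\{n+1,e^{n/m}\}$ satisfies $(\mathcal C^*)$, has $E_0(f)=1/m$, and, on any alphabet,
$$\rho(f)\le\frac12+\frac3{\log m}.$$
\end{theorem}

\begin{proof}
Both $n+1$ and $e^{n/m}$ are strictly increasing and submultiplicative, so their maximum satisfies $(\mathcal C^*)$. Clearly $E_0(f)=1/m$.

Let $k$ be the largest integer with $e^{k/m}\le k+1$. Thus $f(k)=k+1$, and $f(n)=e^{n/m}$ for $n>k$. The integer $n=\lceil m\log m\rceil$ satisfies $e^{n/m}\le2m\le n$, so
$$k\ge m\log m>2m.$$

Let $w\in W(f)$. We claim that $E(w)\le\eta$, where $\eta=\frac1{2m}+\frac3k$. We may suppose that $w$ is not ultimately periodic, so that Section \ref{secreturn} applies. For $i\ge1$ we have $g_i>k$, and Lemma \ref{count} gives $im\le f(g_i+m)=e^{1+g_i/m}$. Equivalently,
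\begin{equation}\label{key}
e^{-g_i/(2m)}\le\sqrt{\frac e{im}}.
\end{equation}
For $i\le m$ we use (\ref{key}) directly. For $i=m+r$ we use $g_i\ge g_m+r$ and apply (\ref{key}) to $g_m$. Since $\sum_{i=1}^m i^{-1/2}\le2\sqrt m$ and $\sum_{r\ge1}e^{-r/(2m)}\le2m$, we obtain
$$\sum_{i\ge1}e^{-g_i/(2m)}
\le\sqrt{\frac em}\,\sum_{i=1}^m\frac1{\sqrt i}+\frac{\sqrt e}m\sum_{r\ge1}e^{-r/(2m)}
\le4\sqrt e.$$
As $g_0>k/2$ and $g_i>k$ for $i\ge1$, it follows that
$$\sum_{i\ge0}e^{-\eta g_i}\le e^{-3/2}+4\sqrt e\;e^{-3}<1.$$
Lemma \ref{kraft} proves the claim. Hence
\[
\rho(f)\le m\eta=\frac12+\frac{3m}k\le\frac12+\frac3{\log m}.\qedhere
\]
\end{proof}

Letting $m\to\infty$ completes the proof of Theorem \ref{main}.

\end{document}
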